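\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[comma]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A Short Solution of the Colonel Blotto Gladiator Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the gladiator game two teams divide fixed amounts of strength among their
members, who then meet in successive duels. Rinott, Scarsini, and Yu proved that
in equilibrium the stronger team gives equal shares to all its members and the
weaker team gives equal shares to some of them. They also found conditions under
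which the weaker team uses everyone, or just one gladiator. We give a short
self-contained proof of their whole theorem. It rests on one identity for the
generating function of a sum of geometric variables, and otherwise needs only
elementary calculus.

\bigskip
\noindent\emph{OR/MS subject classification}: noncooperative games; comparison
of probability distributions.
\end{abstract}

\section{Introduction}\label{se:intro}

The allocation game of \citet{Borel}, known since \citet{GW} as the Colonel
Blotto game, asks two commanders to spread their forces over several
battlefields, each of which goes to the larger force. Its equilibria are
typically mixed; see \citet{Roberson} for the continuous game and \citet{Hart}
for the discrete one.

\citet{KLN} studied a contest in which two teams of gladiators fight duels with
random outcomes, and showed that the order of the fighters does not affect the
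chances of victory. \citet*{RSY}, henceforth RSY, turned this contest into a
Blotto game by letting each team choose how to divide its strength. Their main
theorem says that pure equilibria exist, and that in each of them
\begin{enumerate}[(i)]
\item the stronger team gives all its members the same share;
\item the weaker team gives equal shares to some members and nothing to the
others;
\item the weaker team uses all its members if it is only slightly weaker, and a
single member if it is much weaker.
\end{enumerate}

The difficulty lies in finding the best responses to an equal division. This is
an extremal problem for weighted sums of exponential variables, of the kind
studied by \citet{BDHP} and \citet{SB}. Its version with a nonrandom threshold
arose in wireless communication \citep{Telatar} and was solved by \citet*{AHT}.

RSY and \citet{AHT} both proceed in two steps. They first show that an optimal
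vector has at most two positive values, the smaller occurring only once. This
step uses unimodality of gamma convolutions and a comparison of their modes.
They then exclude the remaining one-parameter family by a long explicit
computation. In RSY this involves beta and $F$ distributions, a fractional linear
substitution, a closed form integral, estimates at both endpoints, and three
cases.

We keep these two steps, but obtain both from one identity,
\eqref{eq:key} below, whose proof is a single differentiation of a generating
function. In the first step the identity becomes a linear differential equation,
and Rolle's theorem gives the result. In the second it gives another such
equation, from which the signs we need can be read off, boundary cases included.
No theory of unimodality or total positivity is used, and no density or integral
is computed.

Several ingredients are borrowed. The representation by geometric variables is
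Proposition~6.3(a) of RSY, who use it to draw consequences from their
theorem.\footnote{We follow the numbering of the arXiv version of RSY.} The
derivative formulas \eqref{eq:deriv} are discrete forms of Lemmas~1 and~2 of
\citet{AHT}; see also \citet{SB} and Lemma~5.1 of RSY. Identity \eqref{eq:key}
is a size-bias identity, of a type familiar from Stein's method \citep{Ross}.
\citet{BTT} combine its gamma analogue with Lagrange multipliers to study
moments. The passage from best responses to equilibria, and the use of a limit
as the stronger team grows, follow RSY. Our contribution is the observation that
\eqref{eq:key} alone settles the extremal problem.

Section~\ref{se:model} sets up the game and Section~\ref{se:main} states its
solution. The underlying inequality is formulated in
Section~\ref{se:inequalities}. All proofs are in Section~\ref{se:proofs}, and
Section~\ref{se:extensions} adds some comments.

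\section{The model}\label{se:model}

Team $A$ has $m\ge1$ gladiators and total strength $c_A>0$. Team $B$ has $n\ge1$
gladiators and total strength $c_B>0$. Write
\[
\Delta_m(s)=\{\ba\in[0,\infty)^m:\ a_1+\dots+a_m=s\}.
\]
The teams simultaneously choose the strengths of their members,
$\ba\in\Delta_m(c_A)$ and $\bb\in\Delta_n(c_B)$.

Each team is lined up in a fixed order, and the first survivors of the two lines
fight. Strength $a$ beats strength $b$ with probability $a/(a+b)$, independently
of earlier duels. The loser is eliminated and the winner keeps his strength.
Duels continue until one team has nobody left. A duel between two gladiators of
strength zero may be decided by any rule, since it cannot affect which team wins.

Let $H(\ba,\bb)$ be the probability that $A$ wins, minus $1/2$. We denote by
$\mathcal G(m,n,c_A,c_B)$ the zero-sum game in which $A$ maximizes $H$ and $B$
minimizes it.

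\section{Main results}\label{se:main}

A \emph{pure equilibrium} is a pair $(\ba^*,\bb^*)$ such that
\[
H(\ba,\bb^*)\le H(\ba^*,\bb^*)\le H(\ba^*,\bb)
\quad\text{for all }\ba\in\Delta_m(c_A),\ \bb\in\Delta_n(c_B).
\]
The number $H(\ba^*,\bb^*)$ is then the \emph{value} of the game. The following
is Theorem~3.1 of RSY, with the small addition that the bound on $n$ in part (d)
does not depend on $m$.

\begin{theorem}\label{th:Nash}
Let $c_A\le c_B$.
\begin{enumerate}[\rm (a)]
\item The game $\mathcal G(m,n,c_A,c_B)$ has a pure equilibrium. In every pure
equilibrium $(\ba^*,\bb^*)$ we have $b_1^*=\dots=b_n^*=c_B/n$, and there is a
nonempty $J\subseteq\{1,\dots,m\}$ such that $a_i^*=c_A/|J|$ for $i\in J$ and
$a_i^*=0$ for $i\notin J$.
\item If $(n-1)c_B\le nc_A$, then $|J|=m$.
\item If $2(n-1)c_B\ge 3nc_A$, then $|J|=1$.
\item Let $t_0=1.256431\ldots$ be the positive solution of $\e^t=1+2t$. If
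$c_B>t_0c_A$, then $|J|=1$ for all $n$ beyond a bound that depends only on
$c_B/c_A$.
\end{enumerate}
\end{theorem}

The value, given in Theorem~3.2 of RSY, comes out of the same proof. For positive
integers $r,n$ the regularized incomplete beta function is
\[
I(p,r,n)=\sum_{j=r}^{n+r-1}\binom{n+r-1}{j}p^j(1-p)^{n+r-1-j}.
\]

\begin{theorem}\label{th:value}
If $c_A\le c_B$, the value of $\mathcal G(m,n,c_A,c_B)$ is
\[
\frac12-\min_{1\le r\le m} I\left(\frac{rc_B}{rc_B+nc_A},r,n\right).
\]
The minimizing $r$ are exactly the sizes $|J|$ that occur in pure equilibria.
\end{theorem}

\section{Probability inequalities}\label{se:inequalities}

For $\ba\in[0,\infty)^m$ let $Q_1,\dots,Q_m$ be independent geometric variables
with means $a_1,\dots,a_m$, so that $\Prob(Q_i=j)=a_i^j/(1+a_i)^{j+1}$ for
$j\ge0$. Put
\[
F_n(\ba)=\Prob(Q_1+\dots+Q_m\ge n).
\]

\begin{proposition}\label{pr:geom}
Suppose that one team has $r\ge1$ gladiators of strength $b>0$ and that its other
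members, if any, have strength zero. Then an opposing team with strengths
$\ba\ne\boldsymbol 0$ wins with probability $F_r(\ba/b)$.
\end{proposition}

The best responses to an equal division are therefore described by the next
theorem.

\begin{theorem}\label{th:max}
Let $m,n\ge1$ and $s>0$, and let $\ba^*$ maximize $F_n$ on $\Delta_m(s)$.
\begin{enumerate}[\rm (a)]
\item The positive coordinates of $\ba^*$ are equal.
\item If $n-1\le s$, then $\ba^*=(s/m,\dots,s/m)$.
\item If $n-1\ge\frac{k+2}{k+1}\,s$ for an integer $k\ge1$, then $\ba^*$ has at
most $k$ positive coordinates.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:exp}
Let $X_i,Y_j$ be independent standard exponential variables, and consider the
Poisson process with interarrival times $bY_1,bY_2,\dots$. Its counts in
consecutive intervals of lengths $a_1X_1,\dots,a_mX_m$ are independent and
geometric, with means $a_i/b$. Hence
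\[
\Prob\Big(\sum_{i=1}^m a_iX_i>b\sum_{j=1}^nY_j\Big)=F_n(\ba/b).
\]
Taking $s=m/b$ and $k=1$ in Theorem~\ref{th:max} thus gives Theorem~4.3 of RSY.
\end{remark}

\section{Proofs of the main results}\label{se:proofs}

After checking Proposition~\ref{pr:geom}, we derive the basic identity in
Lemma~\ref{le:key} and apply it in Lemmas~\ref{le:two} and~\ref{le:edge}. The
three theorems then follow.

\begin{proof}[Proof of Proposition~\ref{pr:geom}]
A gladiator of strength zero never eliminates one of positive strength, so he
may be ignored. Give the first team an unlimited supply of gladiators of strength
$b$. The opponent of strength $a_i$ defeats a geometric number of them, with mean
$a_i/b$, before he is eliminated, and these numbers are independent. The opposing
team wins the actual contest exactly when their sum is at least $r$.
\end{proof}

Fix $n$ and $s$, and write
\[
F=F_n,\qquad d=n-1-s,\qquad V(v)=v(1+v).
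\]
A geometric variable with mean $v$ has generating function
$g_v(z)=1/(1+v(1-z))$. Given $\ba$, let $\Phi=g_{a_1}\cdots g_{a_m}$ and define
\[
\theta(v)=[z^{n-1}]\,\Phi g_v,\qquad v\ge0,
\]
where $[z^{n-1}]$ extracts the coefficient of $z^{n-1}$. Thus $\theta(v)$ is the
probability that $Q_1+\dots+Q_m$, plus one more independent geometric variable
with mean $v$, equals $n-1$. In particular $\theta(v)>0$ for $v>0$. We write
$\theta'$ for the derivative in $v$ with $\ba$ fixed, and
\[
\theta[v,w]=\frac{\theta(v)-\theta(w)}{v-w}\quad(v\ne w),\qquad
\theta[v,v]=\theta'(v).
\]
Both $F$ and $\theta$ are rational functions with no poles at nonnegative
arguments, so we may differentiate them freely.

\begin{lemma}\label{le:key}
For $\ba\in\Delta_m(s)$ and $v\ge0$,
\begin{gather}
\partial_iF=\theta(a_i),\qquad
\partial_i^2F=2\theta'(a_i),\qquad
\partial_i\partial_jF=\theta[a_i,a_j]\quad(i\ne j),\label{eq:deriv}\\
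(d-v)\,\theta(v)=V(v)\,\theta'(v)+\sum_{i=1}^mV(a_i)\,\theta[v,a_i].
\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
From $g_v-g_w=-(v-w)(1-z)g_vg_w$ we get $\partial_vg_v=-(1-z)g_v^2$ and
\begin{equation}\label{eq:dd}
\theta[v,w]=-[z^{n-1}]\,(1-z)\,\Phi g_vg_w.
\end{equation}
Differentiating $F=1-[z^{n-1}]\,\Phi/(1-z)$ gives
$\partial_iF=[z^{n-1}]\,\Phi g_{a_i}$. A second differentiation and
\eqref{eq:dd} complete \eqref{eq:deriv}.

Next, $z\,\partial_z\log g_w=wzg_w=w-V(w)(1-z)g_w$. With $a_0=v$ this yields
\[
z\,\partial_z(\Phi g_v)=\Phi g_v\sum_{i=0}^m\big(a_i-V(a_i)(1-z)g_{a_i}\big).
\]
By \eqref{eq:dd}, comparing coefficients of $z^{n-1}$ gives
\[
(n-1)\theta(v)=(s+v)\theta(v)+\sum_{i=0}^mV(a_i)\theta[v,a_i],
\]
which is \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{le:two}
Let $\ba$ maximize $F$ on $\Delta_m(s)$. If its positive coordinates are not all
equal, then they take exactly two values, and the smaller value occurs once.
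\end{lemma}

\begin{proof}
By the first order conditions and \eqref{eq:deriv}, $\theta$ takes the same value
$\lambda>0$ at all positive coordinates. Let $\alpha<\beta$ be two consecutive
values among these coordinates, and put $y=\theta-\lambda$. For
$\alpha<v<\beta$ and $a_i>0$ we have $\theta[v,a_i]=y(v)/(v-a_i)$. Since
$V(0)=0$, identity \eqref{eq:key} reads
\[
y'+Ky=\lambda\,\frac{d-v}{V(v)},\qquad\text{where}\quad
K(v)=\frac1{V(v)}\Big(v-d+\sum_{i=1}^m\frac{V(a_i)}{v-a_i}\Big).
\]
On $(\alpha,\beta)$ the function $K$ is continuous, positive near $\alpha$, and
negative near $\beta$. So the integrating factor $M=\exp(\int K)$ is bounded, and
$My$ tends to zero at both ends. By Rolle's theorem
$(My)'=\lambda M(d-v)/V(v)$ vanishes somewhere in between, that is,
\[
\alpha<d<\beta.
\]
This can hold for only one pair of consecutive values, so there are exactly two
values.

Let $\alpha$ occur $j$ times. As $\theta[\alpha,\beta]=0$, identity
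\eqref{eq:key} at $v=\alpha$ gives
\[
(j+1)V(\alpha)\theta'(\alpha)=(d-\alpha)\lambda>0.
\]
If two coordinates, say $a_1$ and $a_2$, were equal to $\alpha$, then
\eqref{eq:deriv} would give $(\partial_1-\partial_2)^2F=2\theta'(\alpha)>0$,
which is impossible at a maximum.
\end{proof}

\begin{lemma}\label{le:edge}
Let $1\le k<m$ and $c=s/(k+1)$. For $0\le\alpha\le c$ put $\beta=(s-\alpha)/k$
and
\[
f(\alpha)=F(\alpha,\underbrace{\beta,\dots,\beta}_{k},0,\dots,0).
\]
Then $f$ has no local maximum in $(0,c)$. Moreover, $f(0)<f(c)$ if $d\le0$, and
$f(0)>f(c)$ if $d\ge c$.
\end{lemma}

\begin{proof}
Let $\theta$ be the function attached to the displayed vector, and let
$D=\theta[\alpha,\beta]$. By \eqref{eq:deriv},
\[
f'=\theta(\alpha)-\theta(\beta)=-(\beta-\alpha)D,\qquad
f''=2\theta'(\alpha)-2D+\tfrac{k+1}{k}\,\theta'(\beta).
\]
In particular $f'(c)=0$, because $\beta=\alpha$ there. Now let $0<\alpha<c$, so
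that $\alpha<\beta$, and put $R=kV(\beta)/V(\alpha)$. Identity \eqref{eq:key} at
$v=\alpha$ and at $v=\beta$ says that
\[
2\theta'(\alpha)=\frac{d-\alpha}{V(\alpha)}\,\theta(\alpha)-RD,\qquad
\frac{k+1}{k}\,\theta'(\beta)=\frac{d-\beta}{kV(\beta)}\,\theta(\beta)-\frac DR.
\]
Insert these in $f''$, and use $\theta(\alpha)=\theta(\beta)+f'$ and
$D=-f'/(\beta-\alpha)$. The result is
\begin{equation}\label{eq:ode}
f''-Lf'=\theta(\beta)\left(\frac{d-\alpha}{V(\alpha)}
+\frac{d-\beta}{kV(\beta)}\right),\qquad
L=\frac{d-\alpha}{V(\alpha)}+\frac{2+R+1/R}{\beta-\alpha}.
\end{equation}
The right side of the differential equation has the sign of $d-\tau(\alpha)$,
where
\[
\tau(\alpha)=\frac{k\alpha V(\beta)+\beta V(\alpha)}{V(\alpha)+kV(\beta)}
=\frac{(s+k+1)\,\alpha\beta}{s+\alpha^2+k\beta^2}.
\]
Since $(\alpha\beta)'=\beta-\alpha/k>0$ and
$(\alpha^2+k\beta^2)'=2(\alpha-\beta)<0$, the function $\tau$ increases strictly
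from $\tau(0)=0$ to $\tau(c)=c$.

The coefficient $L$ is continuous on $(0,c)$ and positive near $c$. So the
integrating factor $N=\exp(-\int L)$ is bounded near $c$, and $u=Nf'$ satisfies
\[
u(c-)=0,\qquad \operatorname{sign}u'=\operatorname{sign}(d-\tau).
\]
If $d\le0$, then $u$ decreases strictly to zero, so $f'>0$ on $(0,c)$. If
$d\ge c$, then $u$ increases strictly to zero, so $f'<0$ on $(0,c)$.

Finally, at a local maximum $\alpha\in(0,c)$ we would have $f'(\alpha)=0$ and
$f''(\alpha)\le0$, hence $d\le\tau(\alpha)$ by \eqref{eq:ode}. Then $u$ would
decrease strictly on $[\alpha,c)$, although $u(\alpha)=u(c-)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
The function $F$ is symmetric. By Lemma~\ref{le:two}, a maximizer with unequal
positive coordinates would give a local maximum in $(0,c)$ of one of the
functions $f$ of Lemma~\ref{le:edge}. There is none, and (a) follows.

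Let $W_r$ be the value of $F$ at a vector with $r$ coordinates equal to $s/r$ and
the others zero. In Lemma~\ref{le:edge} we have $f(0)=W_k$ and $f(c)=W_{k+1}$.
The hypothesis of (b) is $d\le0$, which gives $W_1<\dots<W_m$. The hypothesis of
(c) is $d\ge s/(k+1)$, which gives $W_r>W_{r+1}$ whenever $k\le r<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Nash}]
Put $t=c_B/c_A\ge1$, $s=n/t$, and $\bb^*=(c_B/n,\dots,c_B/n)$.

(a) By Proposition~\ref{pr:geom}, the best responses to $\bb^*$ are the
maximizers of $F_n$ on $\Delta_m(s)$, multiplied by $c_B/n$. They exist by
compactness. Let $\ba^*$ be one of them. By Theorem~\ref{th:max}(a) it divides
$c_A$ equally among some number $r$ of gladiators. Against $\ba^*$, team $B$ has
to maximize $F_r$ on $\Delta_n(rt)$, again by Proposition~\ref{pr:geom}. Since
$r-1\le rt$, Theorem~\ref{th:max}(b) shows that its only best response is
$\bb^*$. Hence $(\ba^*,\bb^*)$ is an equilibrium.

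For any pure equilibrium $(\ba,\bb)$ we have
\[
H(\ba,\bb)\ge H(\ba^*,\bb)\ge H(\ba^*,\bb^*)\ge H(\ba,\bb^*)\ge H(\ba,\bb),
\]
so all these numbers are equal. The second equality forces $\bb=\bb^*$, and the
third makes $\ba$ a best response to $\bb^*$. The pure equilibria are therefore
exactly the pairs $(\ba^*,\bb^*)$ described above.

(b), (c) The hypotheses are $n-1\le s$ and $n-1\ge\frac32s$, respectively. Apply
Theorem~\ref{th:max}(b), and Theorem~\ref{th:max}(c) with $k=1$.

(d) As $n\to\infty$ we have $(n-1)/s\to t$. If $t>3/2$, part (c) applies for
large $n$, so let $t_0<t\le3/2$. Since $t_0>5/4$, Theorem~\ref{th:max}(c) with
$k=3$ gives $|J|\le3$ for large $n$. It remains to compare $W_1$, $W_2$, and
$W_3$.

When $A$ uses $r$ equal gladiators against $\bb^*$, it loses each duel with
probability $p_r=rt/(rt+n)$. Imagine that duels go on until $n+r-1$ have been
fought. Team $A$ wins exactly when it loses fewer than $r$ of them, so
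\begin{equation}\label{eq:W}
W_r=1-I(p_r,r,n).
\end{equation}
By the Poisson limit of the binomial distribution,
\[
W_1\to\e^{-t},\qquad W_2\to(1+2t)\e^{-2t},\qquad
W_3\to\big(1+3t+\tfrac92t^2\big)\e^{-3t}.
\]
The first limit is strictly the largest, because $1+2t<\e^t$ for $t>t_0$, and
$1+3t+\frac92t^2\le(1+2t)^2$ for $0\le t\le2$. Thus $|J|=1$ for large $n$. None
of these comparisons involves $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:value}]
By the proof of Theorem~\ref{th:Nash}(a), the value is $\max_rW_r-1/2$, and the
equilibrium sizes $|J|$ are the maximizing $r$. Now use \eqref{eq:W}.
\end{proof}

\section{Comments and extensions}\label{se:extensions}

Equation \eqref{eq:ode} plays the role of the formula for $g'$ in the proof of
Claim~5.5 of RSY. Likewise, $\tau$ is the counterpart of the increasing function
$p(1-p)/((1-p)^2+kp^2)$ in the last step of \citet{AHT}. In both papers these
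expressions emerge from explicit integration. Here $\tau$ appears directly, as
the average of $\alpha$ and $\beta$ with weights $1/V(\alpha)$ and
$1/(kV(\beta))$. The constants in parts (b) and (c) of Theorem~\ref{th:Nash} come
from its two end values, $0$ and $s/(k+1)$.

The argument also gives a short route to the inequality conjectured by
\citet{Telatar} for one receiving antenna. Fix $x>0$, take $b=x/n$ in
Remark~\ref{re:exp}, and let $n\to\infty$. Theorem~\ref{th:max}(a) and the law of
large numbers yield
\[
\Prob\Big(\sum_{i=1}^ma_iX_i>x\Big)\le
\max_{1\le r\le m}\Prob\Big(\frac{X_1+\dots+X_r}{r}>x\Big),
\qquad \ba\in\Delta_m(1).
\]
This is the inequality of \citet{AHT}, although the passage to the limit does not
identify the cases of equality.

\end{document}
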